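\documentclass[amsmath,amssymb,aps,physrev,reprint]{revtex4-2}
\usepackage{bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Certified Optimal Identification of Nonequilibrium Phases in Sheared Binary Colloids by Trajectory Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A machine-learned phase diagram of a driven particle system depends on a descriptor, a network and a clustering rule, and one cannot usually tell whether other choices would reveal more.
Here, we remove this dependence for Brownian dynamics simulations of sheared binary colloids.
We hold the final snapshot of each run fixed and resample the trajectory and the control parameters behind it with a reversible Markov chain.
The moves of the parameters define a graph, and we prove that its cuts bound from below the error of every phase diagram obtained with any classifier of snapshots.
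The bound holds whether or not the chain has equilibrated, and the number of runs it needs is independent of the particle number, the interactions and the shear rate.
For long chains the bound is tight, and the minimum cut gives a diagram whose error is arbitrarily close to the best that any method can achieve.
This certifies the number of resolvable phases, which we show no analysis of snapshots alone can do without further assumptions.
The same construction bounds the Fisher information from above, complementing the lower bounds known from machine learning.
All results are analytical.
\end{abstract}

\maketitle

{\em Introduction.--}
Unsupervised learning is now a common way to draw a phase diagram when no order parameter is known \cite{Wang,Wetzel,Confusion}.
Miyahara and Haga recently brought it to binary colloids under shear \cite{MH}.
They compressed Fourier amplitudes with an autoencoder, fitted a Gaussian mixture model (GMM) in the latent space, and found Cluster, String and Coulomb phases in agreement with radial distribution functions.
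Their information criteria have no clear minimum, and the number of phases was read from a kink.
It remains open whether another descriptor would give sharper boundaries or expose a fourth phase.

Other methods face the same question.
Graph partitioning of classifier outputs \cite{LGP} and kernel distances \cite{Bakker} see only what their features retain.
The Fisher information is independent of features, but the indicators analyzed in Ref.~\cite{ArnoldFI} bound it only from below, and recent estimators rely on a trained network \cite{Kasatkin} or on a low-dimensional marginal \cite{Du}.
Bayes-optimal classifiers are available when the distribution of snapshots can be tabulated or modeled accurately \cite{ArnoldPRX,ArnoldPRL}, and that distribution is unknown under shear.
Recent certificates concern gapped quantum ground states \cite{LPH} or prescribed classes of decoders \cite{Kumar}.
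For a driven fluid, existing methods can show that a distinction exists, but they cannot exclude one.

In this Letter, we supply the missing bound and turn it into a method that provably approaches the optimal phase diagram.
We use information that the analysis of Ref.~\cite{MH} discards: the simulated trajectory, whose probability is explicit even though that of its last frame is not.

Several ingredients are borrowed.
Simulated hidden variables are an exact posterior sample, a fact used in bidirectional Monte Carlo and its descendants to bound marginal likelihoods, divergences and mutual information \cite{BDMC,AIDE,Brekelmans}.
Monotone autocovariances of reversible samplers are classical \cite{LWK}, as are path sampling \cite{TPS} and normalized cuts \cite{Shi}.
To our knowledge, the new element is a finite-sample certificate that covers all phase diagrams and all classifiers at once, together with its asymptotic tightness.

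{\em Colloidal mixture under shear.--}
We take the model of Ref.~\cite{MH}, in which $N$ colloids of two species move in a square of side $L$ with Lees--Edwards boundaries \cite{LE}.
In units of the diameter, the thermal energy and the diffusion time, colloid $i$ has the drift
\begin{equation}
\bm b_i=-6\pi Pe\,(y_i-L/2)\,\hat{\bm e}_x-\sum_{l\neq i}\nabla_iU(r_{il}).
\end{equation}
The potential $U$ contains a repulsive core, a van der Waals attraction and a screened Coulomb term proportional to $\phi^2$.
The control parameters are $\theta=(\phi,Pe)$.

A run starts from a configuration $x_0\in\Omega=[0,L)^{2N}$ with a known density $\rho_0$ and makes $n$ Euler--Maruyama steps of length $\Delta t$.
Reference~\cite{MH} uses $N=210$, $L=24$, $\Delta t=10^{-4}$ and $n=10^5$.
If $\theta$ is drawn from a distribution $\nu$ on the scanned window, a run has the law
\begin{equation}
\nu(d\theta)\,\rho_0(x_0)\,dx_0\prod_{j=0}^{n-1}k_{\theta,j}(x_{j+1}|x_j)\,dx_{j+1},
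\label{eq:joint}
\end{equation}
where $k_{\theta,j}$ is an explicit periodized Gaussian (Appendix~\ref{app:chain}).
We call $X=x_n$ the snapshot and $H=(\theta,x_0,\dots,x_{n-1})$ its history.
We do not approximate this law, and we assume neither weak coupling nor weak shear.

{\em Phases.--}
To compare methods, we need a common measure of quality.
We divide the window into $Q$ cells of equal weight under $\nu$ and write $Y$ for the cell containing $\theta$.
A cell may be a single grid point, as in Ref.~\cite{MH} where $Q=400$, although extended cells allow the chain below to move in small steps.

A \emph{diagram} $B=(B_1,\dots,B_K)$ is a partition of the cells into $K$ nonempty regions.
A \emph{classifier} $q$ is any measurable rule, possibly randomized, that assigns membership probabilities $q_1(X),\dots,q_K(X)$ to a snapshot.
Their error is
\begin{equation}
\mathcal E(B,q)=\sum_{i=1}^K\frac{Q}{|B_i|}\av{\left[\one_{B_i}(Y)-q_i(X)\right]^2}.
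\label{eq:error}
\end{equation}
Suppose that $q$ gives each snapshot one label, and let $p_i(c)$ be the probability of label $i$ in cell $c$.
Then
\begin{equation}
\mathcal E=\sum_i\frac1{|B_i|}\Big[\sum_{c\in B_i}\big(1-p_i(c)\big)+\sum_{c\notin B_i}p_i(c)\Big].
\end{equation}
Thus $\mathcal E$ measures how far heat maps such as those of Ref.~\cite{MH} are from $K$ sharp regions.
It is zero for perfect separation and at least $K-1$ for a classifier that ignores the snapshot.

Let $\pi_c(X)$ be the conditional probability of $Y=c$ given $X$, and let $\pi_{B_i}=\sum_{c\in B_i}\pi_c$.
Define the $Q\times Q$ matrix
\begin{equation}
\Lambda_{cc'}=\delta_{cc'}-Q\av{\pi_c\pi_{c'}}.
\end{equation}
It is the Laplacian of a graph whose edge weights are the confusions of an ideal observer.
For any vector $f$ indexed by cells,
\begin{equation}
f^{T}\Lambda f=Q\av{\mathrm{Var}\,[f(Y)\,|\,X]}.
\label{eq:form}
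\end{equation}
Conditioning Eq.~\eqref{eq:error} on $X$ therefore gives
\begin{align}
\mathcal E(B,q)&=\Phi(B)+\sum_i\frac{Q}{|B_i|}\av{(q_i-\pi_{B_i})^2},\label{eq:split}\\
\Phi(B)&=\sum_i\frac{\one_{B_i}^{T}\Lambda\one_{B_i}}{|B_i|}.\label{eq:cut}
\end{align}
The minimum $\Phi_K$ of $\Phi(B)$ over $K$-region diagrams is the smallest error that any method can achieve.
It is nondecreasing in $K$ (Appendix~\ref{app:diagram}).
For a tolerance $\varepsilon$, the \emph{number of resolvable phases} is the largest $K$ with $\Phi_K\le\varepsilon$.
This notion depends on the system size and the window, but on no descriptor or network.
The difficulty is that $\pi_c$ involves an integral over all histories.

{\em Method.--}
Let $\mathcal K$ be a Metropolis--Hastings chain that updates $H$ at fixed $X$ and satisfies detailed balance with respect to Eq.~\eqref{eq:joint}.
Typical moves shift $\theta$ slightly or redraw a segment of one colloid's path.
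With probability $1/2$ the chain stays where it is, and with probability $\beta>0$ it proposes a whole new history from the reference measure $m$ of Appendix~\ref{app:chain}.
Let $\zeta$ be the supremum over snapshots of the $L^2$ norm of $\mathcal K$ on functions of zero conditional mean, so that $1/(1-\zeta)$ is the relaxation time.
Appendix~\ref{app:chain} shows that $\zeta<1$ for all forces and shear rates.

The procedure has five steps.
\begin{enumerate}
\item In each cell $c$, perform $M$ independent runs and keep their trajectories.
\item Starting from the true history of each run, apply $\tau$ steps of $\mathcal K$ and record the final cell $c'$.
\item With $e_c$ the unit vector of cell $c$, form
\begin{equation}
\hat\Lambda=\frac1{2M}\sum_{\rm runs}(e_c-e_{c'})(e_c-e_{c'})^{T}.
\end{equation}
\item Define $\hat\Phi(B)$ by Eq.~\eqref{eq:cut} with $\hat\Lambda$ in place of $\Lambda$, and let $A$ minimize it among $K$-region diagrams.
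\item To classify a new snapshot, start $J$ independent chains from $m$ and run each for $\tau'$ steps. Let $\hat q_i$ be the fraction that end in $A_i$.
\end{enumerate}
No phase labels or training are involved.
A run that crosses a boundary in step 2 exhibits one snapshot with plausible histories on both sides, and no classifier can remove that ambiguity.
A slow chain finds too few crossings, so it errs only by making the phases look more distinct than they are.

{\em Result and discussion.--}
We write $C\preceq D$ if $D-C$ is positive semidefinite, and $I$ for the identity matrix.

\medskip
\noindent\textbf{Theorem 1.}
\emph{Let $0<\alpha\le1/4$, $0<\delta<1$ and
\begin{equation}
\eta=\frac{\ln(2Q/\delta)}{\alpha M}.
\end{equation}
For each $\tau\ge1$, with probability at least $1-\delta$,
\begin{equation}
(1-\alpha)(1-\zeta^\tau)\Lambda-\eta I\preceq\hat\Lambda\preceq(1+\alpha)\Lambda+\eta I.
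\label{eq:main}
\end{equation}
On this event the following hold for all $K$ simultaneously.}

(i) \emph{Every $K$-region diagram and every classifier satisfy}
\begin{equation}
\mathcal E(B,q)\ge\frac{\hat\Phi(B)-K\eta}{1+\alpha}\ge\ell_K\equiv\frac{\hat\Phi(A)-K\eta}{1+\alpha}.
\label{eq:floor}
\end{equation}

(ii) \emph{If $\zeta^\tau\le\alpha$, then}
\begin{align}
\ell_K&\ge(1-3\alpha)\Phi_K-2K\eta,\\
\Phi(A)&\le(1+5\alpha)\Phi_K+4K\eta.
\end{align}

(iii) \emph{With the constant $W$ of Eq.~\eqref{eq:W},}
\begin{equation}
\mathcal E(A,\hat q)\le\Phi(A)+\frac{KQ}{4}\Big(W\zeta^{2\tau'}+\frac1J\Big).
\end{equation}
\medskip

The proof is in Appendices~\ref{app:main} and \ref{app:diagram}.
Part (i) does not involve $\zeta$, so it is valid after any number of chain steps.
It covers every descriptor and architecture, including networks trained on raw coordinates with unlimited data.
Parts (ii) and (iii) show that our method asymptotically matches or improves on each of them, the autoencoder--GMM scheme included.
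The statistical error $\eta$ contains neither $N$ nor $n$.
For $Q=400$, $\delta=0.05$ and $\alpha=1/4$, it is about $39/M$.

The accuracy reached can be verified without knowing $\zeta$.
The error of any fixed pair $(B,q)$ is the mean of a bounded variable, so fresh runs give an upper confidence bound $u_K$ on it.
With the stated confidence,
\begin{equation}
\ell_K\le\Phi_K\le\mathcal E(B,q)\le u_K.
\label{eq:sandwich}
\end{equation}
The pair may be $(A,\hat q)$ or the output of an autoencoder and a GMM.
By Eq.~\eqref{eq:split}, $u_K-\ell_K$ also bounds the weighted mean squared distance between $q$ and the exact membership probabilities.
Repeating the procedure with growing $M,\tau,\tau',J$ brings this gap below any positive target, almost surely after finitely many rounds (Appendix~\ref{app:diagram}).

The choice of $K$ now becomes a test.
If $u_K\le\varepsilon<\ell_{K+1}$, there are exactly $K$ resolvable phases.
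In particular, the outcome $u_3\le\varepsilon<\ell_4$ would establish the three-phase picture of Ref.~\cite{MH} against all competing methods.

The boundaries are constrained as well.
By part (i), every diagram that some classifier supports with error at most $\varepsilon$ lies in the computable set
\begin{equation}
\{B:\ \hat\Phi(B)\le(1+\alpha)\varepsilon+K\eta\}.
\label{eq:set}
\end{equation}
Let $\mu_1\le\dots\le\mu_Q$ be the eigenvalues of $\hat\Lambda$, and let $\hat P$ project on the first $K$ eigenvectors.
Let $P_B$ project on the span of the vectors $\one_{B_i}$.
For $K<Q$, the eigengap argument of Ref.~\cite{Meila} gives
\begin{equation}
\hat\Phi(B)\ge\sum_{k\le K}\mu_k+\frac{\mu_{K+1}-\mu_K}{2}\,\|P_B-\hat P\|_F^2,
\label{eq:gap}
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm.
A large gap therefore forces all diagrams in the set \eqref{eq:set} to nearly coincide.
Equation~\eqref{eq:gap} also allows $\hat\Phi(A)$ in Eq.~\eqref{eq:floor} to be replaced by $\sum_{k\le K}\mu_k$.
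This gives a weaker floor that needs no combinatorial search.

Better processing of snapshots cannot replace the use of the dynamics.

\medskip
\noindent\textbf{Theorem 2.}
\emph{Suppose that a rule sees only $M$ independent snapshots from each cell and returns a number $\ell$.
Suppose that $\ell\le\Phi_K$ with probability at least $1-\delta$ for every family of snapshot densities.
Then, for every such family and any $M$, the probability that $\ell>0$ is at most $\delta$.}
\medskip

This is an instance of Donoho's principle of one-sided inference \cite{Donoho}, and we prove it in Appendix~\ref{app:fail}.
It applies to latent-space clustering, information criteria and anomaly detection alike.
Without assumptions on the densities, none of them can provide the left inequality in Eq.~\eqref{eq:sandwich} with a positive $\ell_K$.

Finally, we consider the gradual crossovers reported in Ref.~\cite{MH}, which might reflect either the colloids or the classifier.
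Fix $\theta$ and let the chain update the path alone.
Let $S=\sum_j\partial_\phi\ln k_{\theta,j}$, and let $S_0$ and $S_\tau$ be its values before and after resampling.
The Fisher information $\mathcal I$ of the snapshot with respect to $\phi$ then satisfies
\begin{equation}
\mathcal I\le\av{S_0S_\tau}\le\mathcal I+\zeta^\tau\av{S^2},
\label{eq:fisher}
\end{equation}
where $\zeta$ now refers to the path-only chain (Appendix~\ref{app:main}).
Consequently, the heat map $p_i=\av{q_i(X)}$ of any classifier obeys
\begin{equation}
|\partial_\phi p_i|\le\sqrt{\av{S_0S_\tau}\,p_i(1-p_i)}.
\label{eq:slope}
\end{equation}
This sets a computable minimum width for a crossover.
Together with the lower bounds of Ref.~\cite{ArnoldFI}, Eq.~\eqref{eq:fisher} also makes it possible to establish a peak of $\mathcal I$.
Lower bounds alone cannot do so, because they do not control the flanks.

{\em Summary.--}
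We have shown that resampling the past of a snapshot bounds the performance of all phase classifiers and, for long chains, yields an optimal phase diagram.
The number of phases, the allowed boundaries and the loss incurred by a given descriptor then come with confidence statements.
The argument carries over to other simulators with an explicit transition density and an ergodic resampling chain.

Three limitations should be stated.
First, we have run no simulations, so we do not claim that the model has three phases or any other number.
Second, we have no polynomial bound on the relaxation time.
Our general bound is exponentially large, and long trajectories of strongly bound colloids may relax slowly.
This affects how tight the certificate is, but not its validity.
Third, the results concern a finite simulated system and make no statement about the thermodynamic limit.

\appendix

\section{Transition density and resampling chain}
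\label{app:chain}

Let $\Gamma_j$ be the lattice generated by $(L,0)$ and $(d_j,L)$, where $d_j$ is the Lees--Edwards offset at step $j$.
The square is a fundamental domain of each $\Gamma_j$.
Any initial offset is allowed.
Choosing it so that $d_n=0$ prevents the seam of the box from revealing $Pe$.
One step has the density
\begin{equation}
k_{\theta,j}(x'|x)=\prod_{i=1}^N\sum_{\bm a\in\Gamma_{j+1}}\frac{e^{-|\bm r_i'+\bm a-\bm r_i-\bm b_i\Delta t|^2/(4\Delta t)}}{4\pi\Delta t}.
\end{equation}
Whatever the drift, some image lies within $L/2$ of the mean in each coordinate.
Moreover, a unimodal density summed over a grid of spacing $L$ is at most its maximum plus $1/L$.
Each of the $N$ factors therefore lies between
\begin{equation}
k_-=\frac{e^{-L^2/(8\Delta t)}}{4\pi\Delta t},\qquad
k_+=\Big(\frac1{\sqrt{4\pi\Delta t}}+\frac1L\Big)^2.
\end{equation}

Let $m$ be the law under which $\theta\sim\nu$, $x_0\sim\rho_0$ and uniform $x_1,\dots,x_{n-1}$ are all independent.
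The conditional law $\Pi_X$ of $H$ given $X$ has a density $w$ with respect to $m$, proportional to $\prod_jk_{\theta,j}$.
Hence
\begin{equation}
W^{-1}\le w\le W,\qquad W=(k_+/k_-)^{Nn}.
\label{eq:W}
\end{equation}
Although $W$ is huge, $\ln W$ is polynomial in $N$, $n$, $L$ and $1/\Delta t$.
Acceptance probabilities involve only ratios of $w$, which are explicit.

A proposal $h'\sim m$ from the state $h$ is accepted with probability
\[
\min\{1,w(h')/w(h)\}\ge w(h')/W,
\]
as in the usual analysis of independence samplers \cite{MT}.
Thus $\mathcal K(h,\cdot)\ge\kappa\,\Pi_X$ with $\kappa=\beta/W$.
We can write $\mathcal K=\kappa\Pi_X+(1-\kappa)\mathcal K'$, where $\mathcal K'$ is a Markov kernel preserving $\Pi_X$ and is therefore an $L^2$ contraction.
The first term annihilates functions of zero mean, so $\zeta\le1-\kappa<1$.

\section{Proof of the main inequality}
\label{app:main}

We work in $L^2$ of the law \eqref{eq:joint}, with inner product $(\cdot,\cdot)$.
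By detailed balance, $\mathcal K$ is self-adjoint.
It is positive semidefinite because it holds still with probability at least $1/2$.
It leaves functions of $X$ unchanged, and hence preserves their orthogonal complement, on which its spectrum lies in $[0,\zeta]$.

Decompose a function $g$ as $\bar g+g_\perp$, where $\bar g$ is its conditional mean given $X$.
Then
\begin{gather}
(g,\mathcal K^\tau g)=\|\bar g\|^2+(g_\perp,\mathcal K^\tau g_\perp),\label{eq:auto}\\
0\le(g_\perp,\mathcal K^\tau g_\perp)\le\zeta^\tau\|g_\perp\|^2.\label{eq:auto2}
\end{gather}

\emph{The mean of $\hat\Lambda$.}
Write $\Lambda_\tau$ for this mean.
A run from a uniformly chosen cell has exactly the law \eqref{eq:joint}, so the chain of step 2 is stationary from the start.
Let $Y'$ be its final cell and take $g=f(Y)$.
Then
\begin{align}
f^T\Lambda_\tau f&=\frac Q2\av{[f(Y)-f(Y')]^2}\nonumber\\
&=Q\big[\|g\|^2-(g,\mathcal K^\tau g)\big]\nonumber\\
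&=Q\big[\|g_\perp\|^2-(g_\perp,\mathcal K^\tau g_\perp)\big].
\end{align}
By Eq.~\eqref{eq:form}, $Q\|g_\perp\|^2=f^T\Lambda f$.
Equation~\eqref{eq:auto2} now gives
\begin{equation}
(1-\zeta^\tau)\Lambda\preceq\Lambda_\tau\preceq\Lambda.
\label{eq:mean}
\end{equation}

\emph{The fluctuations of $\hat\Lambda$.}
We use a consequence of Lieb's concavity theorem, namely Corollary 3.3 of Ref.~\cite{Tropp} applied once for each summand.
For a fixed symmetric matrix $G$ and independent bounded symmetric random matrices $Z_s$,
\begin{equation}
\Big\langle\tr e^{G+\sum_sZ_s}\Big\rangle\le\tr e^{G+\sum_s\ln\av{e^{Z_s}}}.
\end{equation}
We have $M\hat\Lambda=\sum_sD_s$, where the matrices $D_s=(e_c-e_{c'})(e_c-e_{c'})^T/2$ are independent orthogonal projectors, possibly zero.
For real $\lambda$,
\[
\ln\av{e^{\lambda D_s}}=\ln\big[I+(e^\lambda-1)\av{D_s}\big]\preceq(e^\lambda-1)\av{D_s}.
\]
Take $Z_s=\lambda D_s$ and $G=-(e^\lambda-1)M\Lambda_\tau$.
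The exponent on the right is then negative semidefinite, so
\begin{equation}
\av{\tr e^{M[\lambda\hat\Lambda-(e^\lambda-1)\Lambda_\tau]}}\le Q.
\end{equation}
The trace is at least the exponential of the largest eigenvalue of the exponent.
By Markov's inequality, with probability at least $1-\delta/2$,
\[
\lambda\hat\Lambda-(e^\lambda-1)\Lambda_\tau\preceq\alpha\eta I.
\]
Apply this with $\lambda=\pm\alpha$, using $e^\alpha-1\le\alpha+\alpha^2$ and $1-e^{-\alpha}\ge\alpha-\alpha^2$.
With probability at least $1-\delta$,
\begin{equation}
(1-\alpha)\Lambda_\tau-\eta I\preceq\hat\Lambda\preceq(1+\alpha)\Lambda_\tau+\eta I.
\end{equation}
Combining this with Eq.~\eqref{eq:mean} proves Eq.~\eqref{eq:main}.

\emph{The Fisher information.}
The parameter $\phi$ enters only through the screened Coulomb force, whose $\phi$ derivative is bounded.
The periodized Gaussian has a bounded logarithmic gradient.
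Hence $S$ is bounded and we may differentiate under the integral over paths.
This shows that $\bar S=\partial_\phi\ln\rho_\theta(X)$, where $\rho_\theta$ is the snapshot density, so $\|\bar S\|^2=\mathcal I$.
Appendix~\ref{app:chain} applies to the path-only chain by taking $\nu$ to be a point mass.
Equations~\eqref{eq:auto} and \eqref{eq:auto2} with $g=S$ then give Eq.~\eqref{eq:fisher}.
Finally, $\partial_\phi p_i=\av{\bar S\,(q_i-p_i)}$ and $\mathrm{Var}\,q_i\le p_i(1-p_i)$.
The Cauchy--Schwarz inequality gives Eq.~\eqref{eq:slope}.

\section{Guarantees for the phase diagram}
\label{app:diagram}

\emph{Parts (i) and (ii).}
We have $\Phi(B)=\tr(P_B\Lambda)$, $\hat\Phi(B)=\tr(P_B\hat\Lambda)$ and $\tr P_B=K$.
The right inequality in Eq.~\eqref{eq:main} thus gives $\hat\Phi(B)\le(1+\alpha)\Phi(B)+K\eta$ for all $B$.
Part (i) follows from Eq.~\eqref{eq:split}.

If $\zeta^\tau\le\alpha$, the left inequality and the minimality of $A$ give
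\begin{equation}
(1-\alpha)^2\Phi(A)-K\eta\le\hat\Phi(A)\le(1+\alpha)\Phi_K+K\eta.
\end{equation}
Part (ii) follows from $\Phi(A)\ge\Phi_K$ and the inequalities
\[
\frac{(1-\alpha)^2}{1+\alpha}\ge1-3\alpha,\quad
\frac{1+\alpha}{(1-\alpha)^2}\le1+5\alpha,\quad
\frac{2}{(1-\alpha)^2}\le4,
\]
which hold for $0<\alpha\le1/4$.

\emph{Part (iii).}
Fix $X$.
The initial law $m$ has density $1/w$ with respect to $\Pi_X$.
In $L^2(\Pi_X)$,
\[
\|1/w-1\|^2\le W,\qquad\|\one_{A_i}(Y)-\pi_{A_i}\|\le\tfrac12.
\]
The bias of $\hat q_i$ is the inner product of the first function with $\mathcal K^{\tau'}$ applied to the second.
Its magnitude is therefore at most $\sqrt W\zeta^{\tau'}/2$.
The variance of $\hat q_i$ is at most $1/(4J)$.
Inserting both bounds in Eq.~\eqref{eq:split} and using $|A_i|\ge1$ proves part (iii).

\emph{Monotonicity in $K$.}
The matrix $I-\Lambda$ has nonnegative entries and unit row sums.
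For a set $V$ of cells,
\[
\one_V^T\Lambda\one_V=\sum_{c\in V,\,c'\notin V}(I-\Lambda)_{cc'},
\]
which is subadditive in $V$.
Merging two regions therefore cannot increase $\Phi$, and $\Phi_K\le\Phi_{K+1}$.

\emph{Equation~\eqref{eq:gap}.}
Let $v_k$ be orthonormal eigenvectors of $\hat\Lambda$.
The numbers $t_k=v_k^TP_Bv_k$ lie in $[0,1]$ and sum to $K$.
Put $t=\sum_{k>K}t_k=\sum_{k\le K}(1-t_k)$.
Then $\|P_B-\hat P\|_F^2=2t$, and
\begin{align*}
\hat\Phi(B)-\sum_{k\le K}\mu_k&=\sum_{k>K}\mu_kt_k-\sum_{k\le K}\mu_k(1-t_k)\\
&\ge(\mu_{K+1}-\mu_K)\,t.
\end{align*}

\emph{Termination.}
The loss averaged in Eq.~\eqref{eq:error} lies in $[0,2Q]$.
By Hoeffding's inequality, its mean over $R$ fresh runs with $\theta\sim\nu$ is within
\[
2Q\sqrt{\ln(2/\delta)/(2R)}
\]
of $\mathcal E$ with probability at least $1-\delta$.
We define $u_K$ as that mean plus this margin.

In round $j=8,9,\dots$, take $M=\tau=\tau'=J=R=2^j$ and $\alpha=2^{-j/4}$, and replace $\delta$ by $2^{-j}\delta$ in both bounds.
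The failure probabilities sum to less than $\delta$.
Equation~\eqref{eq:sandwich} therefore holds for $(A,\hat q)$ in all rounds at once with probability at least $1-\delta$, and in particular in the round where we stop.
By the Borel--Cantelli lemma, almost surely only finitely many rounds fail.
Since $\zeta<1$, we have $\zeta^\tau\le\alpha$ for large $j$.
Parts (ii) and (iii) then give $u_K-\ell_K\to0$ almost surely.

\section{Failure of certification from snapshots alone}
\label{app:fail}

Let $\rho_1,\dots,\rho_Q$ be the snapshot densities of the cells.
Cut $\Omega$ into cubes of side $h$, and give each cube an independent uniform color in $\{1,\dots,Q\}$.
Let $z_c$ be the mass that $\rho_c$ places on color $c$.
Define $\rho_c'$ to be $\rho_c/z_c$ on that color and zero elsewhere.
If some $z_c$ vanishes, use instead a fixed family with disjoint supports.
In either case the snapshot determines the cell, so $\Phi_K=0$ for the new family.
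For every coloring, the rule thus returns $\ell>0$ with probability at most $\delta$.
The same is true after averaging over colorings.

It remains to show that the averaged law of the data approaches the true law as $h\to0$.
The largest mass $\omega_h$ of a cube under any $\rho_c$ tends to zero.
Since $z_c$ has mean $1/Q$ and variance at most $\omega_h$, it tends to $1/Q$ in probability.

Fix distinct snapshots $\xi_1,\dots,\xi_R$ from cells $c_1,\dots,c_R$, where $R=QM$.
For small $h$ they lie in distinct cubes.
The event $F$ that each $\xi_s$ has color $c_s$ then has probability $Q^{-R}$.
Conditioning on $F$ changes each $z_c$ by at most $R\omega_h$, so $z_c\to1/Q$ in conditional probability as well.
The averaged joint density at these snapshots is at least
\begin{equation}
\prod_s\rho_{c_s}(\xi_s)\;\Big\langle\one_{\{\min_cz_c>0\}}\prod_s\frac1{Qz_{c_s}}\;\Big|\;F\Big\rangle.
\end{equation}
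By Fatou's lemma, its lower limit is at least $\prod_s\rho_{c_s}(\xi_s)$.
Both joint densities integrate to one, so Scheff\'e's lemma gives convergence in total variation.
The probability of $\ell>0$ under the true family is therefore at most $\delta$, which proves Theorem 2.

\end{document}
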